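\documentclass{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\Sess}{{\rm (}$\Sigma_{\rm ess}${\rm )}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Bound States and Embedded Singular Spectrum]{Bound States and Embedded Singular Spectrum: The Sharp Thresholds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $-E_n$ be the negative eigenvalues of the half-line operators $-d^2/dx^2\pm V(x)$, and let $S$ be the set of positive energies without plane wave asymptotics. We prove that $|S|=0$ if $\sum E_n^{1/2}\ln(e+1/E_n)<\infty$, and that $S$ has zero $4p$-dimensional Hausdorff measure if $\sum E_n^p<\infty$, $0<p<1/4$. Neither hypothesis can be weakened at all. We also prove the conjecture of Damanik and Remling that the dimension $4p$ is attained, and show that it is attained by singular continuous spectrum.
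\end{abstract}

\maketitle

\section{Introduction}
This paper is about the Schr\"odinger equation
\begin{equation}
\label{se}
-y''(x)+V(x)y(x)=Ey(x)
\end{equation}
and the pair of operators $H_\pm=-d^2/dx^2\pm V(x)$ on $L_2(0,\infty)$. Here $V$ is real and locally integrable on $[0,\infty)$, and we impose Dirichlet conditions at the origin. We ask: \textit{Exactly how much singular behavior at positive energies is compatible with a given decay rate of the bound state energies?}

The setting is that of Damanik and Remling \cite{DR}. One assumes that
\begin{equation}
H_\pm\text{ are bounded below and }\sigma_{\rm ess}(H_\pm)\subset[0,\infty),
\tag{$\Sigma_{\rm ess}$}
\end{equation}
and merges the negative eigenvalues of the two operators into one list $-E_1\le-E_2\le\cdots$. A finite list is continued by zeros, which do not contribute to the sums below. Let
\[
S=\{E>0:\text{ \eqref{se} has no solution with }y(x)=e^{i\sqrt Ex}+o(1)\text{ as }x\to\infty\}.
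\]
By subordinacy theory \cite{GP}, $S$ supports the singular part of the spectral measure of $H_+$ on $(0,\infty)$. Damanik and Killip \cite{DK} treated the case of finitely many eigenvalues. For infinitely many, the following is known.

\begin{Theorem}[Damanik-Remling \cite{DR}]
\label{TDR}
Assume \Sess\ and $\sum E_n^p<\infty$.

{\rm a)} If $p<1/2$, then $|S|=0$.

{\rm b)} If $0\le p<1/4$, then $\dim S\le4p$.
\end{Theorem}

Two questions are left open in \cite{DR}. The first is what happens to part a) at the borderline $p=1/2$. The second is the conjecture that part b) is optimal for every $p\in(0,1/4)$. We answer both. The threshold in part a) turns out to involve a logarithm.

\begin{Theorem}
\label{Tlog}
{\rm a)} If \Sess\ holds and $\sum E_n^{1/2}\ln(e+1/E_n)<\infty$, then $|S|=0$.

{\rm b)} If $e_n>0$ is non-increasing and $\sum e_n^{1/2}\ln(e+1/e_n)=\infty$, then some potential satisfies \Sess, $E_n\le e_n$ for all $n$, and $S=(0,\infty)$.
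\end{Theorem}

In particular, Theorem~\ref{TDR}a) is false for $p=1/2$. There is an equally exact dichotomy for the Hausdorff measures $\mathcal H^d$.

\begin{Theorem}
\label{Thaus}
Let $0<p<1/4$.

{\rm a)} If \Sess\ holds and $\sum E_n^p<\infty$, then $\mathcal H^{4p}(S)=0$.

{\rm b)} If $e_n>0$ is non-increasing and $\sum e_n^p=\infty$, then some potential satisfies \Sess, $E_n\le e_n$ for all $n$, and $\mathcal H^{4p}(S)>0$.
\end{Theorem}

A large set $S$ need not carry any spectral weight, so one might still hope for a better bound on the singular spectrum itself. The next result rules this out and proves the conjecture in a strong form. Recall that a measure has \textit{exact dimension} $d$ if it is supported by a set of dimension $d$ and vanishes on all Borel sets of smaller dimension.

\begin{Theorem}
\label{Tsc}
Let $0<p\le1/4$. There is a smooth potential satisfying \Sess\ and $\sum E_n^p<\infty$ for which $\dim S=4p$ and the spectral measure of $H_+$ has a non-zero singular continuous part of exact dimension $4p$.
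\end{Theorem}

The principal tool of \cite{DR} is a decomposition $V=W'+Q$ in which $W$ and $Q$ are controlled by the $E_n$'s. We give a short proof of it and add the converse (Theorem~\ref{TWQ}). The decomposition reduces \eqref{se} to the Dirac system
\begin{equation}
\label{dirac}
Z'=AZ,\qquad A=\begin{pmatrix}0&\overline q\\ q&0\end{pmatrix},\qquad q(x)=W(x)e^{2ikx},
\end{equation}
and Theorem~\ref{Tlog}a) comes from the following statement about this system.

\begin{Theorem}
\label{Tdirac}
Suppose that $W:(0,\infty)\to\mathbb C$ is measurable and
\begin{equation}
\label{orlicz}
\int_0^\infty|W(x)|^2\ln\left(e+\frac1{|W(x)|}\right)dx<\infty.
\end{equation}
Then, for almost every $k\in\mathbb R$, all solutions of \eqref{dirac} converge as $x\to\infty$.
\end{Theorem}

For $W\in L_r$ with $1\le r<2$, this conclusion is due to Christ and Kiselev \cite{CK}. Denisov \cite{D1,D2} recently showed that it can fail for $W\in L_2$, which disproved the strong nonlinear Carleson conjecture. For the discrete analog, \cite{D2} also discusses sufficient conditions coming from the theory of general orthogonal series. Theorem~\ref{Tdirac} is the sharp endpoint: the logarithm in \eqref{orlicz} cannot be replaced by anything of smaller order as $|W|\to0$. The mechanism behind this and behind Theorem~\ref{Tlog}b) is a logarithmic accumulation of phase from bumps of increasing frequency. It is due to Muscalu, Tao, and Thiele \cite{MTT} and Denisov \cite{D1,D2}; we adapt it to real $W$ and prescribed $e_n$'s.

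For potentials with prescribed decay, optimal examples were given by Kriecherbauer and Remling \cite{KR} for the exceptional set and by Denisov and Kupin \cite{DKu} for the singular measure. Theorem~\ref{Thaus}b) uses sparse bumps with aligned phases, as do \cite{DR,R}, but each of our bumps carries a whole Cantor set of frequencies. For Theorem~\ref{Tsc}, we follow \cite{DKu} in prescribing the spectral measure and estimating $\int_x^\infty W^2$ through an extremal problem. Decay alone does not reach the exponent $4p$, however. The additional idea is to choose the measure so that $W$ is concentrated on a very thin set.

Section~2 treats the decomposition of $V$, and Section~3 collects facts on \eqref{dirac}. Theorem~\ref{Tdirac} is proved in Section~4 and the bounds on $S$ in Section~5. The last two sections contain the examples.

\section{A Two-Sided Estimate on $V$}
Let $\Phi:(0,\infty)\to(0,\infty)$ be such that $\Phi(2t)\lesssim\Phi(t)$ and $t^{-\gamma}\Phi(t)$ is non-decreasing for some $\gamma>0$, and put $\Phi(0)=0$. We will use $\Phi(t)=t^{2p}$ and $\Phi(t)=t\ln(e+1/t)$. In a decomposition $V=W'+Q$, the function $W$ is always real and locally absolutely continuous.

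\begin{Theorem}
\label{TWQ}
The following are equivalent:

{\rm a)} \Sess\ holds and $\sum\Phi(E_n^{1/2})<\infty$.

{\rm b)} There are a decomposition $V=W'+Q$ and a partition of $[0,\infty)$ into consecutive intervals $I_1,I_2,\ldots$ of lengths $L_n$ so that
\begin{equation}
\label{WQ}
\int_{I_n}(W^2+|Q|)\lesssim\frac1{L_n},\qquad\sum\Phi(1/L_n)<\infty.
\end{equation}
\end{Theorem}

That a) implies b) is in essence \cite[Theorem 2.1]{DR}. The polarization step in our proof is in the spirit of Maz'ya and Verbitsky \cite{MV}.

We work with the forms $\int(f'^2\pm Vf^2)$ on real, compactly supported $f\in H^1$ with $f(0)=0$. If such a form is bounded below, then infinity is in the limit point case and these functions span a form core. So they suffice for the min-max principle.

\begin{Lemma}
\label{Lev}
Let $V=W'+Q$ and $P=2W^2+|Q|$. Let $I_n\subset[0,\infty)$ be disjoint intervals with lengths $L_1\le L_2\le\cdots\to\infty$. Suppose that $P=0$ almost everywhere off $\bigcup I_n$ and $L_n\int_{I_n}P\le1/4$. Then \Sess\ holds, and the $n$th negative eigenvalue of either operator, if it exists, is $\ge-L_n^{-2}$. If moreover $Q=W^2$, then $E_n\le L_n^{-2}$.
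\end{Lemma}

\begin{proof}
Integration by parts gives $\int(f'^2\pm Vf^2)\ge\int(\frac12f'^2-Pf^2)$. Since
\[
\sup_{I_n}f^2\le\frac2{L_n}\int_{I_n}f^2+2L_n\int_{I_n}f'^2,
\]
the contribution of $I_n$ to this lower bound is at least $-L_n^{-2}\int_{I_n}f^2$. If $f$ vanishes at the center of $I_n$, then $\sup_{I_n}f^2\le L_n\int_{I_n}f'^2$ and the contribution is non-negative. So both forms are $\ge-L_n^{-2}\|f\|^2$ on a subspace of codimension $n-1$, which proves the first claims. If $Q=W^2$, the form of $H_+$ is $\int(f'-Wf)^2\ge0$, so only $H_-$ contributes to the $E_n$'s.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TWQ}]
If b) holds, then $L_n\to\infty$. Cut every $I_n$ into the same large number of equal pieces and apply Lemma~\ref{Lev} to obtain a).

Now assume a). Write $cI$ for the concentric dilate of $I$. Call a dyadic interval $I=[j2^s,(j+1)2^s)$ \textit{good} if $j\ge2$ and
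\[
\left|\int Vf^2\right|\le\|f\|_I^2\equiv\int(f'^2+|I|^{-2}f^2)\qquad\text{for all real }f\in H^1_0(5I).
\]
As $H_\pm$ are bounded below, there is an $s_0\in\mathbb Z$ so that all intervals with $s=s_0$, $j\ge2$ are good. A good interval containing $x$ has length at most $x/2$. Hence $[2^{s_0+1},\infty)$ is tiled by maximal good intervals $I_2,I_3,\ldots$, each of length $\ge2^{s_0}$. Put $I_1=[0,2^{s_0+1})$.

Suppose that $n\ge2$ and $L_n=2^s$. The dyadic parent $I$ of $I_n$ is not good. So either $I$ has index $j\in\{0,1\}$, or $5I$ supports a test function on which one of the two forms is $<-4^{-s-1}\|f\|^2$. Parents whose indices agree modulo $5$ give disjoint intervals $5I$. The min-max principle therefore shows that
\[
\#\{n\ge2:L_n=2^s\}\le4+10\,\#\{n:2E_n^{1/2}>2^{-s}\}.
\]
Multiply by $\Phi(2^{-s})$ and sum over $s\ge s_0$. Since $\sum_{2^{-s}\le t}\Phi(2^{-s})\lesssim\Phi(t)$, we obtain $\sum\Phi(1/L_n)<\infty$.

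Let $U(x)=\int_0^xV$, and let $c_n$ be the mean of $U$ over $3I_n$ ($n\ge2$). By polarization, $|\int Vfg|\le\|f\|_{I_n}\|g\|_{I_n}$ on $H_0^1(5I_n)$. Take for $f$ the trapezoid that equals $1$ on $3I_n$, and define $g\in H_0^1(3I_n)$ by $g'=U-c_n$. Then $\int Vfg=-\|g'\|_2^2$, while $\|f\|_{I_n}\lesssim L_n^{-1/2}$ and $\|g\|_{I_n}\lesssim\|g'\|_2$. Thus
\begin{equation}
\label{osc}
\int_{3I_n}(U-c_n)^2\lesssim\frac1{L_n}.
\end{equation}
The shorter of $I_n,I_{n+1}$ lies in $3I_n\cap3I_{n+1}$, so $|c_n-c_{n+1}|\lesssim1/\min\{L_n,L_{n+1}\}$.

Let $U_0$ be continuous, equal to $c_2$ on $I_1$, and linear on each $I_n$. At the common endpoint of $I_n,I_{n+1}$ ($n\ge2$), give it the value $c_n$ if $L_n\ge L_{n+1}$ and $c_{n+1}$ otherwise. Then $|U_0-c_n|\lesssim1/L_n$ at both ends of $I_n$. Together with \eqref{osc}, this proves \eqref{WQ} for $W=U-U_0$, $Q=U_0'$. The single interval $I_1$ only affects the constant.
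\end{proof}

\section{The Dirac System}
Let $V=W'+Q$ and $E=k^2$, $k>0$. As in \cite{DR}, define $Z=(z_1,z_2)^t$ by
\[
y=z_1e^{ikx}+z_2e^{-ikx},\qquad y'-Wy=ik(z_1e^{ikx}-z_2e^{-ikx}).
\]
Then \eqref{se} becomes $Z'=(A+B)Z$, with $A$ from \eqref{dirac} and $\|B\|\lesssim|Q-W^2|/k$.

For a bounded interval $I$, let $G(I)$ be the transfer matrix of \eqref{dirac} across $I$, and let $A(I)=\int_IA$. Abbreviate $G(x)=G([0,x))$. For any interval $I$, put
\[
M(I)=M(I,k)=\sup_J\|A(J)\|=\sup_J\left|\int_JW(x)e^{2ikx}\,dx\right|,
\]
where $J$ runs over the bounded subintervals of $I$. The Carleson-Hunt theorem on the line (see \cite[Chapter 6]{Gr}) states that, with an absolute constant,
\begin{equation}
\label{CH}
\int_{\mathbb R}M(I,k)^2\,dk\lesssim\int_I|W|^2.
\end{equation}

\begin{Lemma}
\label{LS}
{\rm a)} If $Q-W^2\in L_1$ and $\lim_{x\to\infty}G(x)$ exists, then $k^2\notin S$.

{\rm b)} If $Q=W^2$, $\int_x^{x+1}|W|\to0$, and $k^2\notin S$, then \eqref{dirac} has a solution with $Z(x)\to(1,0)^t$.
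\end{Lemma}

\begin{proof}
a) Since $\det G=1$, both $G$ and $G^{-1}$ are bounded. So $G^{-1}Z$ solves a system with integrable coefficient $G^{-1}BG$, whose fundamental matrix has an invertible limit. Hence some solution satisfies $Z\to(1,0)^t$.

b) Take $y=e^{ikx}+o(1)$. On $[x,x+\pi/(2k)]$, the vector $Z$ changes by $o(|Z(x)|)$. Evaluating $y$ at both endpoints gives $z_1e^{ikx}\pm z_2e^{-ikx}=e^{ikx}+o(1+|Z(x)|)$ for both signs, and the claim follows.
\end{proof}

\begin{Lemma}
\label{Lloc}
Let $I=[a,b]$ and $\int_I|W|\le C_0$. With constants depending only on $C_0$, the following hold.

{\rm a)} $\|G(I)-1\|\lesssim M(I)$.

{\rm b)} Let $X(x)=\int_a^xq$. If $Z$ solves \eqref{dirac} and $|z_1-1|+|z_2|\le\epsilon$ on $I$, then
\[
z_2\Big|_a^b=X(b)+O(\epsilon M(I)),\qquad z_1\Big|_a^b=-\int_a^b\overline Xq+O(\epsilon M(I)).
\]
\end{Lemma}

\begin{proof}
Integration by parts gives
\[
G(I)-1=A(I)G(I)-\int_a^bA([a,x])A(x)G([a,x])\,dx,
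\]
and $\|G([a,x])\|\le e^{C_0}$. This proves a). Part b) follows in the same way from
\[
z_2\Big|_a^b=X(b)z_1(b)-\int_a^bX\overline qz_2,\qquad z_1\Big|_a^b=\overline{X(b)}z_2(b)-\int_a^b\overline Xqz_1.\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{Tdirac}}
By \eqref{orlicz}, $d\omega=(|W|^2+e^{-x})\,dx$ is a finite measure on $[0,\infty)$. For $l\ge0$, let $\mathcal D_l$ be the partition of $[0,\infty)$ into $2^l$ intervals of equal $\omega$ measure. For fixed $k$ and an interval $I$, put
\[
\sigma_l(I)=\sum_{J\in\mathcal D_l}M(J\cap I)^2,\qquad\sigma(I)=\sum_{l\ge0}\sigma_l(I).
\]
Adapted partitions of this kind come from \cite{CK}. Sums like $\sigma$ were combined with \eqref{CH} in \cite{LL} to bound the square variation of Fourier series; for the relation of variation norms to \eqref{dirac}, see \cite{OSTTW}. The next lemma is a version of Young's refinement argument \cite{Y} at the critical exponent $2$.

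\begin{Lemma}
\label{Lsew}
If $\sigma([0,\infty))<\infty$, then $\lim_{x\to\infty}G(x)$ exists.
\end{Lemma}

\begin{proof}
We claim that there is an absolute constant $\epsilon_0\in(0,1]$ so that
\begin{equation}
\label{sew}
\|G(I)-1\|\lesssim\sigma(I)^{1/2}\qquad\text{if $I$ is bounded and }\sigma(I)\le\epsilon_0.
\end{equation}
For subintervals $I'\subset I$, define
\[
G_l(I')=\prod_{J\in\mathcal D_l}e^{A(J\cap I')},\qquad\beta_l=\sup_{I'\subset I}\|G_l(I')\|,
\]
where factors from later intervals stand to the left. Clearly, $1\le\beta_l\le\exp\int_I|W|$. Moreover, $G_l(I)\to G(I)$, because $\|G(J)-e^{A(J)}\|\lesssim(\int_J|W|)^2$ for short $J\subset I$ and the mesh of $\mathcal D_l$ on $I$ tends to zero.

For $J\in\mathcal D_l$, let $J_1,J_2\in\mathcal D_{l+1}$ be its left and right parts, and put $A_m=A(J_m\cap I')$. Let $I'_-$ and $I'_+$ be the parts of $I'$ to the left and to the right of $J$. Replacing one factor at a time, we find that
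\[
G_{l+1}(I')-G_l(I')=\sum_{J\in\mathcal D_l}G_{l+1}(I'_+)\left(e^{A_2}e^{A_1}-e^{A_1+A_2}\right)G_l(I'_-).
\]
Since $\|A_m\|\le M(J\cap I)\le1$, the middle factor has norm at most $CM(J\cap I)^2$. Hence
\begin{equation}
\label{step}
\|G_{l+1}(I')-G_l(I')\|\le C\beta_l\beta_{l+1}\sigma_l(I).
\end{equation}
Taking suprema gives $\beta_{l+1}\le\beta_l+C\beta_l\beta_{l+1}\sigma_l(I)$, that is, $\beta_{l+1}^{-1}\ge\beta_l^{-1}-C\sigma_l(I)$. As $\beta_0\le\exp(\sigma(I)^{1/2})$, a small $\epsilon_0$ ensures that $\beta_l\le2$ for all $l$. Summing \eqref{step} now yields $\|G(I)-e^{A(I)}\|\le4C\sigma(I)$, and \eqref{sew} follows.

The unbounded interval of $\mathcal D_l$ contributes to $\sigma_l([0,\infty))$, which tends to zero. So $M([x,\infty))\to0$ as $x\to\infty$, and then $\sigma([x,\infty))\to0$ by dominated convergence. By \eqref{sew}, $G([x,x'))\to1$ as $x\to\infty$, uniformly in $x'>x$. Thus $G(x)$ is bounded and satisfies the Cauchy criterion.
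\end{proof}

It remains to show that $\sigma([0,\infty))<\infty$ for almost every $k$. At level $l$, write $W=u_l+v_l$, where $u_l$ is the restriction of $W$ to the set $\{|W|\ge2^{-l/4}\}$. For $J\in\mathcal D_l$, we have $\int_J|u_l|\le2^{l/4}\omega(J)\lesssim2^{-3l/4}$. If $M_l$ denotes the maximal function formed with $v_l$ in place of $W$, it follows that
\[
\sigma([0,\infty))\lesssim\sum_l2^{-l/2}+\sum_l\sum_{J\in\mathcal D_l}M_l(J,k)^2.
\]
By \eqref{CH}, the $k$ integral of the double sum is bounded by a multiple of
\[
\sum_l\int|v_l|^2=\int|W|^2\,\#\{l\ge0:|W|<2^{-l/4}\}\,dx,
\]
which is finite by \eqref{orlicz}. \hfill$\Box$

\section{Spectral Properties}
In both proofs of this section, $W,Q,I_n$ are taken from Theorem~\ref{TWQ}. In both cases $\sum1/L_n<\infty$, so $Q-W^2\in L_1$ and Lemma~\ref{LS}a) applies. Also, $\int_{I_n}|W|\lesssim1$ by \eqref{WQ} and the Cauchy-Schwarz inequality.

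\begin{proof}[Proof of Theorem~\ref{Tlog}{\rm a)}]
Take $\Phi(t)=t\ln(e+1/t)$. For $w,L>0$, we have $e+1/w\le(e+L)(1+1/(Lw))$ and thus $w^2\ln(e+1/w)\le w^2\ln(e+L)+w/L$. Therefore,
\[
\int_{I_n}W^2\ln\left(e+\frac1{|W|}\right)\le\ln(e+L_n)\int_{I_n}W^2+\frac1{L_n}\int_{I_n}|W|\lesssim\Phi(1/L_n).
\]
So \eqref{orlicz} holds, and Theorem~\ref{Tdirac} gives $|S|=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thaus}{\rm a)}]
We follow the scheme of \cite{DR}, but replace its capacity estimate by one for Frostman measures. Let $d=4p$, $\Phi(t)=t^{d/2}$, and $M_n(k)=M(I_n,k)$. By Lemma~\ref{Lloc}a), $\|G(J)-1\|\lesssim M_n$ for all $J\subset I_n$. Hence $G(x)$ converges unless $k$ lies in the Borel set $S_0=\{k>0:\sum M_n(k)=\infty\}$. It suffices to show that $\mathcal H^d(S_0)=0$.

If this were false, Frostman's lemma \cite[Theorem 8.8]{Mat} would give a finite measure $\mu\ne0$ on $S_0$ with $\mu(\Delta)\le|\Delta|^d$ for all intervals $\Delta$. Fix an even Schwartz function $\chi$ with $\int\chi(k)e^{ikx}\,dk=1$ for $|x|\le1$, and let $\chi_n(k)=L_n\chi(L_nk)$. If $c$ is the center of $I_n$ and $J\subset I_n$, the function $k\mapsto\int_JW(x)e^{2ik(x-c)}\,dx$ is reproduced by convolution with $\chi_n$. Thus $M_n\le|\chi_n|*M_n$.

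The function $|\chi_n|*\mu$ has $L_1$ norm $\lesssim1$ and $L_\infty$ norm $\lesssim L_n^{1-d}$. So, by \eqref{CH} and \eqref{WQ},
\[
\int M_n\,d\mu\le\|M_n\|_2\,\bigl\||\chi_n|*\mu\bigr\|_2\lesssim L_n^{-1/2}L_n^{(1-d)/2}=L_n^{-d/2}.
\]
This is summable, and we reach the contradiction $\mu(S_0)=0$.
\end{proof}

\section{Counterexamples}
We now prove Theorems~\ref{Thaus}b) and \ref{Tlog}b). We may assume that $e_n\to0$, since otherwise $e_n$ can be replaced by $\min\{e_n,n^{-2}\}$. Let $L_n$ be the smallest number $8^s$, $s\ge1$, with $L_n\ge e_n^{-1/2}$.

Both examples are assembled from one type of bump. Let $\phi(u)=\max\{1-2|u|,0\}$, so that $\widehat\phi(\xi)=\int\phi(u)e^{i\xi u}\,du=8\xi^{-2}\sin^2(\xi/4)\ge0$. Let $I$ be an interval with center $c$ and length $L$, and let $\Lambda\subset[0,\infty)$ be a set of $N$ frequencies whose differences lie in $L^{-1}\mathbb Z$. On $I$, put
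\begin{equation}
\label{bump}
W(x)=\frac{2\delta}{L\sqrt N}\,\phi\left(\frac{x-c}L\right)\sum_{\kappa\in\Lambda}\cos2\kappa(x-c),\qquad\delta=\frac1{13}.
\end{equation}
The functions $e^{2i\kappa x}$ are orthogonal on intervals of length $\pi L$. So $L\int_IW^2\le4\pi\delta^2<1/12$, and $\int_I|W|\le1$. With $x=c+Lu$,
\begin{equation}
\label{qbump}
q(x)\,dx=\frac{\delta e^{2ikc}}{\sqrt N}\sum_{\kappa\in\Lambda}\left(e^{2iL(k-\kappa)u}+e^{2iL(k+\kappa)u}\right)\phi(u)\,du,
\end{equation}
and an integration by parts shows that, for $k>0$,
\begin{equation}
\label{Mbump}
M(I,k)\lesssim\frac1{\sqrt N}\sum_{\kappa\in\Lambda}\frac1{1+L|k-\kappa|}.
\end{equation}

We place such bumps on disjoint intervals, using each $L_n$ at most once as a length. We set $W=0$ elsewhere and $V=W'+W^2$. By Lemma~\ref{Lev}, \Sess\ holds and $E_n\le L_n^{-2}\le e_n$. By Lemma~\ref{LS}b), we have $k^2\in S$ unless \eqref{dirac} has a solution with $Z\to(1,0)^t$.

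\begin{proof}[Proof of Theorem~\ref{Thaus}{\rm b)}]
Let $d=4p$, so $\sum L_n^{-d/2}=\infty$. The set $D=\{j\ge1:\lfloor dj\rfloor>\lfloor d(j-1)\rfloor\}$ has $\lfloor ds\rfloor$ elements in $[1,s]$, and its complement is infinite. Define
\[
\mathcal C=\Bigl\{1+\sum_{j\in D}\epsilon_j8^{-j}:\epsilon_j\in\{0,\ldots,7\}\Bigr\}.
\]
Independent uniform digits give a probability measure on $\mathcal C$ that assigns mass $\lesssim|\Delta|^d$ to each interval $\Delta$. So $\mathcal H^d(\mathcal C)>0$.

The $n$th bump lives on an interval $I_n$ of length $L_n=8^s$. Its frequencies are the above sums cut off after the $s$th digit, so $N=8^{\lfloor ds\rfloor}\le L_n^d$. Its center is $c_n=\pi8^{j_n-1}$, where $j_n\notin D$ increases fast enough for the $I_n$'s to be disjoint subsets of $(0,\infty)$.

Let $k\in\mathcal C$. As the $j_n$th digit vanishes, $2kc_n\in2\pi\mathbb Z+[0,\pi/4]$. Also, $L_n|k-\kappa|\le1$ for some frequency $\kappa$. Since $\widehat\phi\ge0$, \eqref{qbump} gives $\Re\int_{I_n}q\gtrsim N^{-1/2}$. On the other hand, for each $m\ge0$ only $O(8^{dm})$ frequencies satisfy $L_n|k-\kappa|\le8^m$. Since $d<1$, \eqref{Mbump} gives $M(I_n,k)\lesssim N^{-1/2}$.

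If there were a solution with $Z\to(1,0)^t$, then by Lemma~\ref{Lloc}b), $\Re z_2$ would increase by at least a constant times $L_n^{-d/2}$ across $I_n$ for all large $n$. As $Z$ is constant between the bumps, this would force $\Re z_2\to\infty$. So $k^2\in S$ for all $k\in\mathcal C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tlog}{\rm b)}]
Here each bump has a single frequency $\kappa$. Fix $k>0$, assume that $0\le\kappa\le k$, and put $\xi=2L(k-\kappa)$. By \eqref{qbump}, in the notation of Lemma~\ref{Lloc},
\[
\int_I\overline Xq=\delta^2\Gamma(\xi)+O\left(\frac1{kL}\right),\qquad\Gamma(\xi)=\int_0^1\psi(t)e^{i\xi t}\,dt,\quad\psi=\phi*\phi.
\]
Indeed, in each of the three terms involving $k+\kappa$, we can integrate first in a variable that carries this frequency. The function $\psi$ decreases on $[0,1]$ to $\psi(1)=0$, and
\[
\Re\Gamma(\xi)=\tfrac12\widehat\phi(\xi)^2,\qquad\xi\Im\Gamma(\xi)=\int_0^1(-\psi'(t))(1-\cos\xi t)\,dt.
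\]
The last integral is positive for $\xi>0$ and tends to $\psi(0)>0$ as $\xi\to\infty$. Hence $\Re\Gamma+\Im\Gamma\gtrsim1/(1+\xi)$ for $\xi\ge0$. So if $Z\to(1,0)^t$, then Lemma~\ref{Lloc}b) and \eqref{Mbump} show that across every sufficiently distant bump with $\kappa\le k$, the quantity $\Re z_1+\Im z_1$ decreases by at least
\begin{equation}
\label{drift}
\frac{c}{1+L(k-\kappa)}-\frac C{kL},
\end{equation}
with absolute constants $c,C>0$.

We now arrange the bumps. Let $m_s=\#\{n:L_n=8^s\}$, so $\sum sm_s8^{-s}=\infty$ by hypothesis. Put $n_s=\min\{m_s,\lfloor8^s/s\rfloor\}$ and $t_s=sn_s8^{-s}\le1$. Then $\sum t_s=\infty$, even if we keep only those $s$ with $n_s\ge4^s$. From these $s$, choose disjoint finite sets $\Omega_R\subset[R^3,\infty)$, $R=1,2,\ldots$, with $R\le\sum_{s\in\Omega_R}t_s\le R+1$.

The $R$th group of bumps contains, for each $s\in\Omega_R$, $n_s$ bumps of length $8^s$ with the frequencies $jR/n_s$, $0\le j<n_s$. Place the groups one after another, and \textit{order the bumps within each group by increasing frequency.}

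In the $R$th group, $\sum1/L=\sum_{s\in\Omega_R}t_s/s\le2R^{-2}$. Let $R>k$. Among the bumps of length $8^s$, at least $kn_s/R$ have $\kappa\le k$, and the $j$th largest of these frequencies satisfies $k-\kappa\le jR/n_s$. For large $R$, we have $\ln(kn_s/R)\ge s$ on $\Omega_R$, and so
\[
\sum_{\kappa\le k}\frac1{1+L(k-\kappa)}\ge\sum_{s\in\Omega_R}\frac{n_s8^{-s}}{2R}\ln\frac{kn_s}R\ge\frac1{2R}\sum_{s\in\Omega_R}t_s\ge\frac12.
\]
The bumps with $\kappa\le k$ form an initial segment of the group. By \eqref{drift}, $\Re z_1+\Im z_1$ decreases by at least $c/4$ across this segment for all large $R$. This contradicts the convergence of $Z$. So $k^2\in S$ for every $k>0$.
\end{proof}

In the last example, $|W|\le1/L$ on a bump of length $L$, and $G(x)$ diverges for all $k>0$ by Lemma~\ref{LS}a). Given any positive function with $\epsilon(L)\to0$ as $L\to\infty$, one can choose lengths with $\sum L_n^{-1}\ln L_n=\infty$ but $\sum\epsilon(L_n)L_n^{-1}\ln L_n<\infty$. This proves that the logarithm in \eqref{orlicz} is optimal.

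\section{Embedded Singular Spectrum}
This section proves Theorem~\ref{Tsc}. We begin with facts from Krein's inverse spectral theory; see \cite{Dsurvey} for background and \cite{DKu} for their use in this context.

Let $\nu$ be a finite, even, positive measure on $\mathbb R$ for which
\[
h(x)=\frac1{2\pi}\int e^{ikx}\,d\nu(k)
\]
is smooth. The operator $\mathcal K_r$ on $L_2(0,r)$ with kernel $h(s-t)$ is non-negative. Define
\begin{equation}
\label{krein}
\gamma_r=(1+\mathcal K_r)^{-1}h,\qquad a(r)=\gamma_r(r)=h(r)-\int_0^rh(r-s)\gamma_r(s)\,ds.
\end{equation}
The function $\gamma_r(s)$ is real and smooth in $(r,s)$.

\begin{Lemma}
\label{Lkrein}
{\rm a)} Let $W(x)=2a(2x)$ and $V=W'+W^2$. In the variable $k=\sqrt E>0$, the spectral measure of $H_+$ is $\frac2\pi k^2(dk+d\nu(k))$.

{\rm b)} $\int_r^\infty a^2\le\gamma_r(0)$.

{\rm c)} If $d\nu=v\,dk$ with a Schwartz function $v$, then
\[
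\gamma_r(0)\le\frac1{2\pi}\int\ln(1+v)\,dk+\int_r^\infty a^2.
\]
\end{Lemma}

\begin{proof}
Differentiate $(1+\mathcal K_r)\gamma_r=h$ with respect to $r$ and use the symmetry $s\mapsto r-s$. This gives $\partial_r\gamma_r(s)=-a(r)\gamma_r(r-s)$, and in particular
\begin{equation}
\label{gamma0}
\frac d{dr}\gamma_r(0)=-a(r)^2.
\end{equation}
Taking odd parts about the center of $(0,2x)$, we see that $K(x,t)=\gamma_{2x}(x+t)-\gamma_{2x}(x-t)$ solves $K(x,t)+F(x,t)+\int_0^xK(x,s)F(s,t)\,ds=0$, where
\[
F(s,t)=h(s-t)-h(s+t)=\frac2\pi\int_0^\infty\sin ks\,\sin kt\,d\nu(k).
\]
This is the Gelfand-Levitan equation for the measure in a). By the Gelfand-Levitan theorem \cite{GL}, that measure is the Dirichlet spectral measure of the potential $2\frac d{dx}K(x,x)$. By \eqref{gamma0}, this potential is $W'+W^2$.

Next, write $\widehat f(k)=\int f(s)e^{iks}\,ds$. Completing the square gives
\begin{equation}
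\label{extremal}
\gamma_r(0)=h(0)-\langle h,\gamma_r\rangle=\min_{f\in L_2(0,r)}\frac1{2\pi}\left(\int|\widehat f|^2\,dk+\int|1-\widehat f|^2\,d\nu\right).
\end{equation}
So $\gamma_r(0)\ge0$ for all $r$, and b) follows from \eqref{gamma0}.

For c), let $\mathbb H^r$ denote the Hardy spaces of the upper half plane. Write $\ln(1+v)=2\Re\Psi$ with $\Psi\in\mathbb H^2\cap\mathbb H^\infty$, and define $f\in L_2(0,\infty)$ by $\widehat f=1-e^{-\Psi}$. Then $|\widehat f|^2+|1-\widehat f|^2v=2\Re\widehat f$. This function has the same integral as $2\Re\Psi$, because $\widehat f-\Psi\in\mathbb H^1$. Using truncations of $f$ in \eqref{extremal}, we get $\lim_{r\to\infty}\gamma_r(0)\le\frac1{2\pi}\int\ln(1+v)$. Now apply \eqref{gamma0}.
\end{proof}

Our measure $\nu$ will be a generalized Riesz product. Let $d=4p\in(0,1]$; constants may depend on $d$ from now on. Put
\[
T_l=2^{l^2},\qquad N_l=\left\lceil2^{2(1-d)l+l^{9/10}}\right\rceil,\qquad b_l=\lceil l^{1/2}\rceil.
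\]
Fix $l_0\ge2$ so that $l^6N_lT_l\le T_{l+1}/8$ for all $l\ge l_0$. The index $l$ will always be $\ge l_0$. The products $\Pi_j=\prod_{l\le j}N_l$ satisfy
\begin{equation}
\label{Pi}
\log_2\Pi_j=(1-d)j^2+\tfrac{10}{19}j^{19/10}+O(j).
\end{equation}
Define
\[
g_l(\theta)=\sum_{n=0}^{N_l-1}e^{n(i\theta-1/N_l)}=\frac{1-e^{iN_l\theta-1}}{1-e^{i\theta-1/N_l}},\qquad F_l(\theta)=c_l\bigl(g_l(\theta)g_l(-\theta)\bigr)^{b_l},
\]
with $c_l>0$ chosen so that $F_l$ has mean $1$. So $F_l$ is a positive, even trigonometric polynomial of degree less than $b_lN_l$. For real $\theta$, we have $|g_l|\le N_l$, and $|g_l|\gtrsim N_l$ if $|\theta|\le1/N_l$. Hence
\begin{equation}
\label{F1}
F_l\le C^{b_l}N_l\left(|g_l|/N_l\right)^{2b_l}\le C^{b_l}N_l\qquad\text{on }\mathbb R.
\end{equation}
The quotient formula for $g_l$ shows that
\begin{equation}
\label{F2}
F_l(\theta)\ne0,\quad|F_l'(\theta)/F_l(\theta)|\lesssim b_lN_l\qquad\text{if }|\Im\theta|\le1/(2N_l).
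\end{equation}

We also need a cutoff. Let $\varphi(x)=\exp(-1/(x(1-x)))$ on $(0,1)$, $\varphi=0$ elsewhere, and $\eta=|\widehat\varphi|^2*\operatorname{sech}$. Then $\eta$ is a positive, even Schwartz function with Fourier transform supported by $[-1,1]$. Since $\varphi$ is of Gevrey class $2$, we have $\eta(k)\lesssim\exp(-c|k|^{1/2})$. For small $|y|$, the inequalities $|\eta(k+iy)-\eta(k)|\le\eta(k)/2$ and $|\eta'(k+iy)|\le2\eta(k)$ are inherited from $\operatorname{sech}$. So $\eta\ne0$ and $|\eta'/\eta|\le4$ in a strip about $\mathbb R$. Let
\[
v_j(k)=\eta(k)\prod_{l\le j}F_l(T_lk),
\]
and let $h_j,a_j$ be the functions $h,a$ that belong to $v_j\,dk$.

By the choice of $l_0$, the function $h_j$ is supported by $|x|\le T_{j+1}/8$. In terms of the Fourier coefficients of $F_{j+1}$,
\begin{equation}
\label{hrec}
h_{j+1}(x)=\sum_n\widehat F_{j+1}(n)h_j(x+nT_{j+1}).
\end{equation}
So there is a smooth, positive definite function $h$ with
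\begin{equation}
\label{agree}
h(x)=h_j(x)\qquad(|x|\le T_{j+1}/2).
\end{equation}
By Bochner's theorem, $h$ belongs to a finite, even measure $\nu\ne0$. From now on, $a,W,V$ refer to this $\nu$.

\begin{Lemma}
\label{Lnu}
The measure $\nu$ is singular. For every $\alpha\in(0,d)$, we have $\nu(\Delta)\le C_\alpha|\Delta|^\alpha$ for all intervals $\Delta$.
\end{Lemma}

\begin{proof}
Since $|g_l(\theta)|\lesssim1/|\theta|$ on $[-\pi,\pi]$, \eqref{F1} shows that $F_l\to0$ uniformly on $\epsilon\le|\theta|\le\pi$. So $\widehat F_l(1)\to1$. By \eqref{hrec}, $h(T_l)=\widehat F_l(1)h(0)$ for $l>l_0$, and thus $\int(1-\cos T_lk)\,d\nu\to0$. Along a subsequence, $\cos T_lk\to1$ for $\nu$ almost every $k$. By the Riemann-Lebesgue lemma, the set where this happens has Lebesgue measure zero.

The function $\chi(k)=16k^{-2}\sin^2(k/4)$ has Fourier transform supported by $[-1/2,1/2]$. If $k_0\in\Delta$ and $|\Delta|\le1/T_{j+1}$, then \eqref{agree}, \eqref{F1}, and \eqref{Pi} give
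\[
\nu(\Delta)\lesssim\int\chi(T_{j+1}(k-k_0))\,v_j(k)\,dk\lesssim\frac{\|v_j\|_\infty}{T_{j+1}}\le2^{-dj^2+o(j^2)}.
\]
For short $\Delta$, use the largest admissible $j$ to obtain the second claim.
\end{proof}

The next lemma is the key step. It says that $a_j$ is negligible away from the thin set
\[
\mathcal A_j=\Bigl\{\sum_{l\le j}n_lT_l:n_l\in\mathbb Z,\ |n_l|\le j^5N_l\Bigr\}+[-j^5,j^5].
\]
The proof is a Combes-Thomas argument \cite{CT} with one complex parameter for each factor of $v_j$.

\begin{Lemma}
\label{Lthin}
There is $c>0$ so that $\int_{(0,\infty)\setminus\mathcal A_j}a_j^2\le e^{-cj^3}$ for all large $j$.
\end{Lemma}

\begin{proof}
Let $\epsilon=c_0j^{-2}$ with a small constant $c_0>0$. For complex $\tau$ and $t=(t_l)_{l\le j}$ with $|\Im\tau|\le\epsilon$ and $|\Im t_l|\le\epsilon/N_l$, put
\[
v(k;\tau,t)=\eta(k+\tau)\prod_{l\le j}F_l(T_lk+t_l).
\]
By \eqref{F2} and the bound on $\eta'/\eta$, we have $v(k;\tau,t)=e^\zeta v(k;\Re\tau,\Re t)$ with $|\zeta|\le C\epsilon(1+\sum b_l)\le1$. So $\Re v\ge0$, and $|v|\le2^{O(j^2)}\eta(k+\Re\tau)$ by \eqref{F1}.

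Use $v\,dk$ in place of $d\nu$ in \eqref{krein}. Then $\Re\mathcal K_r\ge0$, so $\|(1+\mathcal K_r)^{-1}\|\le1$. The resulting function $a(r;\tau,t)$ is therefore holomorphic in $(\tau,t)$ and $2\pi$-periodic in each $t_l$. It is bounded by $\|v\|_1+\|v\|_2^2\le2^{O(j^2)}$, uniformly in $r$.

Write $T=(T_l)_{l\le j}$. For real $u$, replacing $(\tau,t)$ by $(\tau+u,t+uT)$ translates $v$ by $u$. This multiplies both $h(s)$ and $\gamma_r(s)$ by $e^{-ius}$, and hence
\[
a(r;\tau+u,t+uT)=e^{-iur}a(r;\tau,t).
\]
It follows, first for real and then for complex $\tau$, that the Fourier series in $t$ has the form
\[
a(r;\tau,t)=\sum_{n}\alpha_n(r)e^{-i\tau(r-n\cdot T)}e^{-in\cdot t},\qquad n=(n_l)_{l\le j}.
\]
Compute $\alpha_n(r)$ with $\Im\tau=\pm\epsilon$ and $\Im t_l=\pm\epsilon/N_l$, choosing each sign favorably. This gives
\[
|\alpha_n(r)|\le2^{O(j^2)}e^{-\epsilon D_n(r)},\qquad D_n(r)=|r-n\cdot T|+\sum_l\frac{|n_l|}{N_l}.
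\]
If $r\notin\mathcal A_j$, then $D_n(r)\ge j^5$ for every $n$, and so
\[
|a_j(r)|=|a(r;0,0)|\le2^{O(j^2)}e^{-c_0j^3/2}\sum_ne^{-\epsilon D_n(r)/2}.
\]
By Minkowski's inequality, the $L_2(dr)$ norm of the last sum is at most $(2/\epsilon)^{1/2}\prod_{l\le j}(CN_l/\epsilon)=2^{O(j^2)}$.
\end{proof}

\begin{Lemma}
\label{Ltail}
$\int_{T_j/4}^\infty W^2\le2^{O(j^{8/5})}\Pi_j^{-1}$.
\end{Lemma}

\begin{proof}
Let $r=T_{j+1}/2$. By \eqref{agree}, the measures $\nu$ and $v_j\,dk$ have the same $\gamma_r$. Moreover, $\mathcal A_j\subset(-r,r)$. So Lemma~\ref{Lkrein}b), c) and Lemma~\ref{Lthin} give, for large $j$,
\[
\int_r^\infty a^2\le\gamma_r(0)\le\frac1{2\pi}\int\ln(1+v_j)\,dk+e^{-cj^3}.
\]
We use $\ln(1+v)\le v^s/s$ with $s=j^{-2/5}$. By \eqref{F1}, $F_l^s\le C^{b_l}N_l^s$ for all $l$. If $l\ge j^{4/5}$, then $sb_l\ge1$, and we may multiply this bound by $|g_l|^2/N_l^2$. That factor is a trigonometric polynomial of degree less than $N_l$ and mean at most $1/N_l$. By the choice of $l_0$, the mean over $[0,2\pi]$ of a product of the functions $|g_l(T_lk)|^2$ is the product of their means. Finally, the maxima of $\eta^s$ over the intervals $[2\pi n,2\pi(n+1)]$ add up to $O(s^{-2})$. Altogether,
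\[
\int\ln(1+v_j)\,dk\lesssim s^{-3}\,2^{O(j^{3/2})}\,\Pi_j^s\prod_{j^{4/5}\le l\le j}N_l^{-1}\le2^{O(j^{8/5})}\Pi_j^{-1}.
\]
Since $\Pi_{j+1}=2^{O(j)}\Pi_j$, this is the assertion with $j+1$ in place of $j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tsc}]
By Lemmas~\ref{Lkrein}a) and \ref{Lnu}, the spectral measure of $H_+$ has a non-zero singular part on $(0,\infty)$ that vanishes on sets of dimension less than $d$. This part is supported by $S$, so $\dim S\ge d$. Once \Sess\ and $\sum E_n^p<\infty$ are established, the opposite inequality follows from Theorem~\ref{Thaus}a), or is trivial if $d=1$.

The function $W$ is in $L_2$, and it does not vanish on a half line because $S\ne\emptyset$. So we can choose consecutive half-open intervals $I_n$, starting at $0$, whose lengths satisfy $L_n\int_{I_n}W^2=1/12$. Then $\sum1/L_n<\infty$, so $L_n\to\infty$ and the $I_n$'s cover $[0,\infty)$. By Lemma~\ref{Lev}, it remains to prove that $\sum L_n^{-d/2}<\infty$.

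Fix a large $j$, and let $\Sigma_j$ be the part of this sum that comes from the $I_n$'s with left endpoint in $[T_j/4,T_{j+1}/4)$. With at most one exception, these intervals lie inside this range, where $W(x)=2a_j(2x)$. Each such interval meets the set $\{x:2x\in\mathcal A_j\}$. Otherwise, Lemma~\ref{Lthin} would give $L_n\int_{I_n}W^2\le T_{j+1}e^{-cj^3}<1/12$.

For any $m$ with $l_0\le m\le j$, this set is covered by $\mathcal N$ intervals of length $\ell$, where
\[
\mathcal N=\prod_{m<l\le j}(3j^5N_l),\qquad\ell=j^6N_mT_m.
\]
So at most $2\mathcal N+1$ of the intervals under consideration have $L_n>\ell$. For the others, $L_n^{-d/2}\le\ell^{1-d/2}L_n^{-1}=12\ell^{1-d/2}\int_{I_n}W^2$. By Lemma~\ref{Ltail},
\[
\Sigma_j\le2^{O(j^{8/5})}\,T_m^{-d/2}\left(\frac{\Pi_j}{\Pi_m}+\frac{T_m}{\Pi_j}\right).
\]
To balance the two terms, let $m$ be the first index with $\Pi_mT_m\ge\Pi_j^2$. For large $j$, we have $\Pi_j\le T_j$ and thus $l_0<m\le j$. By minimality, $\Pi_mT_m=2^{O(j)}\Pi_j^2$. Now \eqref{Pi} yields
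\[
\Sigma_j\le2^{O(j^{8/5})}\left(T_m^{1-d}/\Pi_m\right)^{1/2}=2^{O(j^{8/5})-\frac5{19}m^{19/10}}.
\]
Finally, $m^2\gtrsim\log_2(\Pi_mT_m)\ge2\log_2\Pi_j\gtrsim j^{19/10}$, so $m^{19/10}\gtrsim j^{9/5}$. Hence $\sum_j\Sigma_j<\infty$.
\end{proof}

\end{document}
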